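\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[Euler characteristics of discriminants by counting]
{Euler characteristics of discriminants of reflection groups
by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite complex reflection group and $F$ the Milnor fibre of
its discriminant. Denham and Lemire expanded the Euler characteristic of
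$F$, a virtual character of the product of $G$ with the monodromy group,
in permutation characters attached to regular elements. We prove their
formula by counting fixed points in the fibres of one finite map. About
reflection groups, the proof assumes only the theorems of Steinberg and
Chevalley. A second count shows, without the classification, that for
irreducible $G$ each coefficient is $0$ or $\pm1$, and decides which by a
uniform rule. This answers a question of Denham and Lemire, and adds the
group $G_{27}$ to their list of nonzero cases.
\end{abstract}
\maketitle

\section{Summary}
Let $G\neq1$ be a finite group generated by reflections of $V=\C^\ell$.
Write $\ca$ for its arrangement of reflecting hyperplanes, $M$ for the
complement of $\ca$, and $U$ for the image of $M$ in $\PP(V)$. Fix any
homogeneous $G$-invariant polynomial $f$ with zero set $V-M$, and let $m$
be its degree. The basic example is the discriminant
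$\delta=\prod_{H\in\ca}\alpha_H^{e_H}$, where $\alpha_H$ is a linear form
defining $H$ and $e_H$ is the order of the pointwise stabilizer of $H$.

With $C_m$ the group of $m$th roots of unity, $\Gamma=G\times C_m$ acts on
the Milnor fibre $F=f^{-1}(1)$ by $(g,\zeta)v=\zeta^{-1}gv$. Our subject is
the virtual character
\[
\chi_\Gamma(F)(\gamma)=\sum_{p\geq0}(-1)^p\tr(\gamma,H_p(F,\C)).
\]

Refining work of Denef and Loeser~\cite{delo} on the monodromy zeta
function, Denham and Lemire~\cite{dl} expressed $\chi_\Gamma(F)$ through
permutation characters induced from cyclic groups
(Theorem~\ref{th:main}). They compute character values from degrees and
codegrees, solve a triangular system, compare the solutions for $G$ and
for its centralizers, and identify the coefficients by stratifying $F$.
The shortest earlier proof we know is that of Dimca and
Lehrer~\cite[\S2]{dile}, written for $G$ irreducible and $f=\delta$. It
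cuts $F$ into $\Gamma$-stable strata, induces the contribution of each
stratum from a centralizer, and applies a theorem on free actions. Both
proofs quote Springer's theory of regular elements~\cite{spr}, together
with the description of the reflecting hyperplanes of a centralizer due
to Denef and Loeser~\cite{delo} and Lehrer~\cite{leh95}.

Here we count the fixed points of $\gamma\in\Gamma$ in each fibre of
$F\to U/G$. The fibres are $\Gamma$-orbits, so the count is a permutation
character from the outset. No equivariant decomposition of $F$, induction
in stages or theorem on free actions is needed, and we never use that the
centralizers are reflection groups. What we need about regular elements
is proved in two short lemmas. Counting orbit by orbit is a classical
idea: it underlies the Burnside ring Euler characteristic~\cite{dieck},
which Ebeling and Gusein-Zade~\cite{egz} apply to Milnor fibres.

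Denham and Lemire also found, case by case, that the coefficients in their
formula are $0$ or $\pm1$, and they asked for a conceptual proof. Dimca and
Lehrer offer a uniform M\"obius inversion formula for this purpose, but as
far as we can see it shows the values $0,\pm1$ only after being evaluated
for each group. We obtain them from a second count, with no appeal to the
classification (Theorem~\ref{th:coeff}).

\section{Regular elements}\label{sec:reg}
We assume two classical theorems. By Steinberg~\cite{ste}, $G$ acts freely
on $M$. By Chevalley~\cite{che}, there are homogeneous invariants
$f_1,\dots,f_\ell$, of \emph{degrees} $d_1,\dots,d_\ell$, such that
$\pi=(f_1,\dots,f_\ell)$ identifies $V/G$ with $\C^\ell$.

For a line $x\in\PP(V)$, let $G_x$ be its stabilizer and
$\lambda_x\colon G_x\to\C^*$ the character by which $G_x$ acts on it. If
$x\in U$, then $\lambda_x$ is injective by Steinberg's theorem, so $G_x$
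is cyclic.

A pair $(g,\zeta)\in G\times\C^*$ is \emph{regular} if the
$\zeta$-eigenspace $V(g,\zeta)$ of $g$ contains a vector $v\in M$. Then $g$
and $\zeta$ have the same order, called the order of the pair. It divides
$m$, since $f(v)=f(gv)=\zeta^mf(v)$; thus $(g,\zeta)\in\Gamma$. The first
lemma is due to Springer~\cite[4.2]{spr}, and we include its proof.

\begin{lemma}\label{lem:conj}
If $(g,\zeta)$ and $(g',\zeta)$ are regular, then $g$ and $g'$ are
conjugate.
\end{lemma}
\begin{proof}
For $h\in G$, the set $Y_h=\pi(V(h,\zeta)\cap M)$ is closed in $\pi(M)$.
Conjugate elements give the same set. Nonconjugate elements give disjoint
sets, because $G$ acts freely on $M$. Now $\zeta v\in Gv$ if and only if
$f_i(v)=0$ whenever $\zeta^{d_i}\neq1$. So $\bigcup_hY_h$ is a Zariski open
part of a linear subspace of $\C^\ell$, and is connected. Hence at most one
conjugacy class has $Y_h\neq\emptyset$.
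\end{proof}

The centralizer $C_G(g)$ of a regular pair acts on $V(g,\zeta)$, and does
so faithfully because this space meets $M$. Let $Z(g,\zeta)$ be the
subgroup that acts by scalars. Let $U(g,\zeta)^\circ$ be the set of lines
in $V(g,\zeta)$ that lie in no proper eigenspace for the action of an
element of $C_G(g)$. Equivalently, these are the lines whose stabilizer in
$C_G(g)$ is $Z(g,\zeta)$. They form a nonempty Zariski open subset of
$\PP V(g,\zeta)$.

\begin{lemma}\label{lem:circ}
A line $x\subseteq V(g,\zeta)$ belongs to $U(g,\zeta)^\circ$ if and only if
$x\in U$ and $G_x=Z(g,\zeta)$.
\end{lemma}
\begin{proof}
If $x\in U$, then $G_x$ is cyclic and contains $g$. So
$G_x\subseteq C_G(g)$, and the claim follows.

If $x\notin U$, the pointwise stabilizer $K$ of $x$ contains a reflection
$r$. The map $k\mapsto kgk^{-1}$ sends $K$ into the coset $gK$, and it
misses $gr$ because $\det(gr)\neq\det g$. It is therefore not injective,
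so some $k\neq1$ in $K$ commutes with $g$. This $k$ fixes $x$ pointwise
but is not the identity on $V(g,\zeta)$. Hence
$x\notin U(g,\zeta)^\circ$.
\end{proof}

\section{Euler characteristics}\label{sec:ec}
We use two standard properties of the Euler characteristic of complex
algebraic varieties. The first is the Lefschetz formula for an
automorphism of finite order (see~\cite{bro}):
\begin{equation}\label{eq:lef}
\chi_\Gamma(F)(\gamma)=\chi(F^\gamma).
\end{equation}
For the second, put
$\int_X\varphi\,d\chi=\sum_cc\,\chi(\varphi^{-1}(c))$ for a constructible
function $\varphi$ on a variety $X$. This is linear in $\varphi$, and for
a morphism $p\colon Y\to X$ with finite fibres,
\begin{equation}\label{eq:fub}
\chi(Y)=\int_X\abs{p^{-1}(\xi)}\,d\chi(\xi).
\end{equation}
These statements just say that $\chi$ is additive over locally closed
subvarieties and multiplicative in finite coverings; see~\cite{viro}.

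\begin{definition}
For a regular pair $(g,\zeta)$ of order $d$, put
\[
G(d)=C_G(g),\qquad U(d)^\circ=U(g,\zeta)^\circ,
\]
and let $I_d$ be the permutation character of $\Gamma$ on
$\Gamma/\langle(g,\zeta)\rangle$. Raising the pair to a power prime to $d$
changes none of these. By Lemma~\ref{lem:conj}, then, they depend only on
$d$, up to conjugacy. Let $\md$ be the set of orders of the groups
$Z(g,\zeta)$, as $(g,\zeta)$ runs over all regular pairs.
\end{definition}

In~\cite{dl}, $Z(g,\zeta)$ is called the centre of $C_G(g)$, with the
convention that the order of the centre is the greatest common divisor of
the degrees. It is the centre in the usual sense whenever $G$ is
irreducible~\cite[2.9]{delo}.

\begin{theorem}[Denham and Lemire]\label{th:main}
For every $G$ and $f$ as above,
\[
\chi_\Gamma(F)=\sum_{d\in\md}a_dI_d,\qquad\text{where}\quad
a_d=\chi\bigl(U(d)^\circ/G(d)\bigr).
\]
\end{theorem}

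To describe the coefficients, put $U^\circ=U(1,1)^\circ$ and
$c(G)=\chi(U^\circ/G)$, so that $a_d=c(G(d))$. Since these numbers do not
involve $f$, we take $f=\delta$ when discussing them. Let
$d_1^*\leq\dots\leq d_\ell^*$ be the \emph{codegrees}: the degrees of a
homogeneous basis, over $\C[V]^G$, of the invariant polynomial vector
fields, where linear fields have degree $0$. Put
\[
z=\gcd(d_1,\dots,d_\ell),\qquad w=\sum_i(d_i-d_i^*),\qquad
\epsilon=\begin{cases}
1&\text{if $m/z$ is odd,}\\
2&\text{if $m/z\equiv0\pmod4$,}\\
4&\text{if $m/z\equiv2\pmod4$.}
\end{cases}
\]

\begin{theorem}\label{th:coeff}
Suppose that $V^G=0$. Then $c(G)$ is $0$ or $(-1)^{\ell-1}$. It is nonzero
if and only if $G$ is irreducible and either
\begin{enumerate}
\item[(a)] $w=\epsilon z$; or
\item[(b)] $w=2z$, $\epsilon=4$, and $z$ occurs more often among the
degrees than among the codegrees.
\end{enumerate}
\end{theorem}

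For $d>1$ the group $G(d)$ contains a nontrivial scalar, so the theorem
applies to it as well. Thus every $a_d$ is $0$ or $\pm1$ when $V^G=0$. In
the notation of Shephard and Todd, the criterion reads as follows.

\begin{corollary}\label{cor:list}
The irreducible groups with $c(G)\neq0$ are those of rank at most $2$; the
groups $G(r,p,\ell)$ with $\ell\mid p$, other than $G(2,2,2)$ and
$G(3,3,3)$; the groups $G(r,p,\ell)$ with $p$ odd, $\ell$ even and
$\frac\ell2\mid p$; and $G_{27}$, $G_{29}$, $G_{34}$.
\end{corollary}

\begin{example}
This is the list in~\cite{dl}, except for $G_{27}$, which the arXiv
version of that paper omits. The degrees of $G_{27}$ are $6,12,30$ and its
codegrees are $0,18,24$. So $w=z=6$, $m=90$ and $c(G_{27})=1$. Here
$\md=\{6,30\}$, and $\chi_\Gamma(F)=I_{30}+I_6$, where the table
of~\cite{dl} has $I_{30}$. As a check, the Orlik--Solomon
factorization~\cite{os} gives $\chi(F)=m\chi(U)=18\cdot24\,m=432m$, while
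$I_{30}(1)=72m$ and $I_6(1)=360m$.
\end{example}

Section~\ref{sec:main} proves Theorem~\ref{th:main}.
Section~\ref{sec:coeff}, which is not needed for that proof, contains the
proofs of Theorem~\ref{th:coeff} and Corollary~\ref{cor:list}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}
Let $X=U/G$, and let $X_d$ consist of the orbits of lines $x$ with
$\abs{G_x}=d$. It is locally closed, because the condition that $d$ divide
$\abs{G_x}$ defines the closed subset $\bigcup_g\PP V(g,e^{2\pi i/d})\cap U$
of $U$.

If $x\in U$ and $g$ generates $G_x$, then $Z(g,\lambda_x(g))$ contains $g$
and stabilizes $x$, so it equals $G_x$. Conversely, by
Lemma~\ref{lem:circ} each $Z(g,\zeta)$ equals $G_x$ for some $x\in U$. So
$X_d\neq\emptyset$ exactly when $d\in\md$, and for such $d$ we may fix a
regular pair $(g,\zeta)$ of order $d$ with $Z(g,\zeta)=\langle g\rangle$.
Lemma~\ref{lem:circ} then reads
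\[
U(d)^\circ=\{x\in U: x\subseteq V(g,\zeta),\ \abs{G_x}=d\}.
\]
A line of $U$ with stabilizer of order $d$ lies in the $\zeta$-eigenspace
of some element, so by Lemma~\ref{lem:conj} its orbit meets $U(d)^\circ$.
If $x$ and $hx$ both lie in $U(d)^\circ$, then $g$ and $hgh^{-1}$ agree on
the line $hx$, so $h\in G(d)$. The morphism $U(d)^\circ/G(d)\to X_d$ is
therefore bijective, and \eqref{eq:fub} gives
\begin{equation}\label{eq:ad}
\chi(X_d)=a_d.
\end{equation}

Each line of $U$ meets $F$ in one $C_m$-orbit, so the fibres of $F\to X$
are the $\Gamma$-orbits. A fibre over $X_d$ contains a vector spanning a
line of $U(d)^\circ$, and the stabilizer of that vector in $\Gamma$ is
$\langle(g,\zeta)\rangle$. So any $\gamma\in\Gamma$ fixes exactly
$I_d(\gamma)$ points of this fibre. Applying \eqref{eq:lef}, and then
\eqref{eq:fub} to $F^\gamma\to X$, we get
\[
\chi_\Gamma(F)(\gamma)=\chi(F^\gamma)
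=\sum_{d\in\md}\chi(X_d)I_d(\gamma)=\sum_{d\in\md}a_dI_d(\gamma).\qed
\]

\section{Proof of Theorem~\ref{th:coeff}}\label{sec:coeff}
In this section $V^G=0$ and $f=\delta$. We quote three further results,
each of which has a case-free proof.
\begin{enumerate}
\item[(i)] The Orlik--Solomon formula~\cite[Theorem~3.1]{os}:
\[
\prod_{i=1}^\ell\frac{1-yq^{d_i^*+1}}{1-q^{d_i}}
=\frac1{\abs G}\sum_{g\in G}\frac{\det(1-yg)}{\det(1-qg^{-1})}.
\]
\item[(ii)] We have $\sum_i(d_i-1)=\sum_H(e_H-1)$ and
$\sum_i(d_i^*+1)=\abs\ca$. The polynomial $Q=\prod_H\alpha_H$ satisfies
$Q(gv)=\det(g)Q(v)$. See~\cite[Chapter~6]{ot}.
\item[(iii)] $G(d)$ acts on its eigenspace as a reflection group, and the
dimension of that space is the number of degrees divisible
by~$d$~\cite[4.2]{spr}.
\end{enumerate}
Put $s=\sum_id_i^*$. By (ii),
\[
s=\abs\ca-\ell,\qquad m=2s+w,\qquad w=2\ell+\sum_H(e_H-2)>0.
\]
There is no constant invariant vector field, so the codegrees are
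nonnegative, and $\dim\operatorname{End}_G(V)$ of them are zero. Thus
$d_1^*=0$, and the other codegrees are positive exactly when $G$ is
irreducible.

\subsection{A generating function}
Define
\[
P(q)=\frac{\prod_{i\geq2}(1-q^{d_i^*})}{\prod_{i\geq1}(1-q^{d_i})},
\qquad
b(n)=(-1)^{\ell-1}\sum_{d\in\md,\ d\mid n}a_d\quad(n\in\mathbf Z).
\]
Every $d\in\md$ divides $m$, so $b(n)$ depends only on $\gcd(n,m)$. Write
$[q^k]P$ for the coefficient of $q^k$ in the power series $P$; it is zero
for $k<0$.

\begin{proposition}\label{prop:series}
For every integer $k>-w$, we have $b(s-k)=[q^k]P$.
\end{proposition}

The idea of combining (i) with sums weighted by the determinant, in order
to detect regular eigenvalues, comes from Lehrer and Michel~\cite{lemi};
see also~\cite{leh05}.

\begin{proof}
For $j\geq0$ put
\[
T_j=\frac1{\abs G}\sum_g\det(g)\tr(g^{-j})
=\frac1{\abs G}\sum_{g,\lambda}\det(g)\,\lambda^{-j}\,
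\chi\bigl(\PP V(g,\lambda)\bigr),
\]
where we used $\chi(\PP E)=\dim E$. Applying \eqref{eq:fub} to each map
$\PP V(g,\lambda)\to\PP(V)/G$ gives
\[
T_j=\int_{\PP(V)/G}\ \frac1{\abs{G_x}}\sum_{g\in G_x}
\det(g)\lambda_x(g)^{-j}\ d\chi .
\]
The integrand at the orbit of $x$ is $1$ if $\det=\lambda_x^j$ on $G_x$,
and $0$ otherwise. If $x\notin U$ it is $0$, because a reflection fixes
$x$ pointwise. If $x\in U$, evaluating $Q$ on $x$ shows that
$\det=\lambda_x^{\abs\ca}$ on $G_x$. So the integrand is $1$ just when
$\abs{G_x}$ divides $\abs\ca-j$. By \eqref{eq:ad},
\[
T_j=(-1)^{\ell-1}b(\abs\ca-j).
\]

Next put $y=t/q$ in (i), and apply $-\partial/\partial t$ at $t=1$. The
left side becomes $P(q)$, since $d_1^*=0$. On the right, the term for $g$
is the product of $(1-t\lambda/q)/(1-q/\lambda)$ over the eigenvalues
$\lambda$ of $g$, with multiplicity. Each factor equals $-\lambda/q$ at
$t=1$. Hence
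\[
P(q)=\frac{(-1)^{\ell-1}q^{-\ell}}{\abs G}\sum_g\det(g)
\sum_\lambda\frac1{1-q/\lambda}
=(-1)^{\ell-1}\sum_{j\geq0}T_j\,q^{j-\ell}.
\]
Taking $j=k+\ell$ proves the claim for $k\geq0$.

Since $b$ has period $m$, it follows that
$(1-q^m)P(q)=\sum_{k=0}^{m-1}b(s-k)q^k$. The left side is a rational
function of degree at most $m-w$. So $b(s-k)=0$ for $m-w<k<m$, and by
periodicity for $-w<k<0$.
\end{proof}

\subsection{The coefficient $c(G)$}
By Chevalley's theorem, the scalars in $G$ form a group of order $z$. So
$z\in\md$ and $a_z=c(G)$. Moreover $z$ divides each codegree and each
element of $\md$. In particular $w/z\equiv m/z\equiv\epsilon\pmod2$.

Let $n=(m-\epsilon z)/2$. The definition of $\epsilon$ makes
$\gcd(n,m)=z$, so that $b(n)=(-1)^{\ell-1}c(G)$. Also
$s-n=(\epsilon z-w)/2>-w$. Proposition~\ref{prop:series} therefore gives
\begin{equation}\label{eq:c}
(-1)^{\ell-1}c(G)=[q^{(\epsilon z-w)/2}]P.
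\end{equation}
If $G$ is reducible, then $P=0$ and $c(G)=0$. If $G$ is irreducible, then
\[
P=1+\bigl(\#\{i:d_i=z\}-\#\{i:d_i^*=z\}\bigr)q^z+O(q^{2z}).
\]
So \eqref{eq:c} is $0$ when $w>\epsilon z$, and is $1$ when
$w=\epsilon z$. By parity, the only other possibility is $w=2z$ and
$\epsilon=4$, and then \eqref{eq:c} is the displayed coefficient of $q^z$.

It remains to show that in this last case \eqref{eq:c} is $0$ or $1$. We
use induction on $\ell$. Here $m/2z$ is odd and $s=m/2-z$, so
$\gcd(s,m)=2z$. Proposition~\ref{prop:series} with $k=0$ gives
\[
1=b(s)=(-1)^{\ell-1}c(G)+(-1)^{\ell-1}a_{2z},
\]
where $a_{2z}$ is read as $0$ if $2z\notin\md$. Suppose $2z\in\md$. By
(iii), $G(2z)$ is a reflection group on a space of dimension
$\ell'=\#\{i:2z\mid d_i\}<\ell$. It contains a nontrivial scalar, so it
fixes no nonzero vector. By induction, $a_{2z}$ is $0$ or
$(-1)^{\ell'-1}$. Finally,
\[
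\ell-\ell'\equiv\sum_i\frac{d_i}z=\frac{s+w}z=\frac m{2z}+1\equiv0\pmod2.
\]
So $(-1)^{\ell-1}a_{2z}$ is $0$ or $1$, and hence so is
$(-1)^{\ell-1}c(G)$. This proves Theorem~\ref{th:coeff}.\qed

\subsection{Proof of Corollary~\ref{cor:list}}
Only now do we use the classification, with the degrees and codegrees
listed in~\cite[Appendix~D]{lt}. Theorem~\ref{th:coeff} requires
$w/z\in\{1,2,4\}$, and $w=z$ always suffices, by parity.

In rank $1$ we have $w=z$. For the symmetric group of rank $\ell\geq2$ we
have $z=1$, $w=2\ell$ and $m=\ell(\ell+1)$, so only $\ell=2$ qualifies.
Now let $G=G(r,p,\ell)$ be irreducible with $r,\ell\geq2$, and put
$t=\gcd(p,\ell)$. The degrees are $r,2r,\dots,(\ell-1)r$ and $\ell r/p$,
so $z=rt/p$.

If $p<r$, the codegrees are $0,r,\dots,(\ell-1)r$, and
\[
w/z=\ell/t,\qquad m/z=(\ell/t)\bigl((\ell-1)p+1\bigr).
\]
When $\ell=t$, (a) holds. When $\ell=2t$, (a) holds if $p$ is odd. It
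fails if $p$ is even, and so does (b), because the degrees are obtained
from the codegrees by replacing $0$ with $2z$. When $\ell=4t$ we have
$\epsilon=2$, and both conditions fail.

If $p=r$, the codegrees are $0,r,\dots,(\ell-2)r$ and $(\ell-1)r-\ell$, and
\[
w/z=2\ell/t,\qquad m/z=(\ell/t)(\ell-1)r.
\]
When $\ell=2t$, (a) holds exactly if $r$ is odd. When $\ell=t$, we have
$w=2z$, and $z=\ell$ occurs more often as a degree than as a codegree
unless $(\ell-1)r=2\ell$. So (a) or (b) holds, except possibly for
$G(4,4,2)$ and $G(3,3,3)$. The first of these satisfies (a), and the second
satisfies neither condition.

\begin{figure}[ht]
\[
\begin{array}{|c|l|}\hline
(w/z,\epsilon)&\text{Shephard--Todd numbers}\\ \hline
(1,1)&7,\ 11,\ 13,\ 15,\ 19,\ 22,\ 27\\
(2,2)&5,\ 10,\ 12,\ 14,\ 18,\ 29\\
(4,4)&4,\ 8,\ 16,\ 20\\
(2,4)&6,\ 9,\ 17,\ 21,\ 31,\ 34\\
w>\epsilon z&23,\ 24,\ 25,\ 26,\ 28,\ 30,\ 32,\ 33,\ 35,\ 36,\ 37\\ \hline
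\end{array}
\]
\caption{The exceptional groups}\label{fig}
\end{figure}

The exceptional groups are sorted in Figure~\ref{fig}. The first three rows
satisfy (a). In the fourth row $z$ is never a codegree, and it is a degree
for every group but $G_{31}$.\qed

\section{Concluding remarks}
The count in Section~\ref{sec:main} works equally well for the fixed points
of a subgroup of $\Gamma$. So Theorem~\ref{th:main} holds in the Burnside
ring of $\Gamma$, with $I_d$ read as the set
$\Gamma/\langle(g,\zeta)\rangle$.

When $V^G=0$, Proposition~\ref{prop:series} determines $b$ on a whole
period. All the coefficients $a_d$ can therefore be read from the series
$P(q)$ by number-theoretic M\"obius inversion, without first finding the
regular numbers or the centralizers.

\end{document}
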